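\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{xcolor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\omin}{\otimes_{\mathrm{min}}}
\newcommand{\omax}{\otimes_{\mathrm{max}}}
\newcommand{\oc}{\otimes_{\mathrm{c}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Tensor Products and the Lifting Property]{Tensor Products of Operator Systems and the Lifting Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of finite-dimensional operator systems whose minimal tensor product has the lifting property. Unless one factor is a $C^*$-algebra, this happens exactly when both factors are direct sums of $3\times 3$ block tridiagonal systems and their duals. The proof uses an index of Jones type, and it also classifies the $1$-exact maximal tensor products. A minimal tensor product of three operator systems of any dimension fails the local lifting property unless one of them is a $C^*$-system.
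\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The lifting property of a finite-dimensional operator system concerns completely positive maps into quotients, but it also expresses an approximation of matrix convex sets. On either reading, one wants to know which constructions preserve it. We answer this question for the minimal and commuting tensor products.

For ${\sf T}\in B(\cl H)^d$, write $\cl S_{\sf T}$ for the operator system generated by ${\sf T}$. The {\bf matrix range} $\cW({\sf T})$ consists of the images of ${\sf T}$ under unital completely positive (UCP) maps into matrix algebras. Passer and Paulsen \cite{PP} proved that $\cl S_{\sf T}$ has the lifting property exactly when the largest matrix convex set with the same $k$th level as $\cW({\sf T})$ tends to $\cW({\sf T})$, uniformly over all levels, as $k\to\infty$. They gave a dual description of $1$-exactness and studied both approximations under sums and products of matrix convex sets. The Smith-Ward problem, which asked whether the lifting property is automatic for $d=1$, has since been answered negatively by Scherer \cite{Sch}, with further counterexamples in \cite{Har}.

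For $C^*$-algebras, the behavior of lifting under tensor products was settled very recently. After the proofs in \cite{Io, Ma, Ro1} that $C^*(\bb F_2\times\bb F_2)$ fails the local lifting property, Roydor \cite[Theorem D]{Ro2} showed that a $C^*$-tensor product of two separable unital $C^*$-algebras has the (local) lifting property if and only if one factor is nuclear and the other has that property. The obstruction there is non-nuclearity of the algebras. Finite-dimensional operator systems present a different problem, which is already nontrivial inside matrix algebras. The closest result in that setting is due to Dor-On and Russell \cite{DR}, who classified the $C^*$-nuclear graph operator systems. The graph systems form a class closed under minimal tensor products.

Since a nuclear finite-dimensional operator system is a $C^*$-algebra \cite{HP}, Roydor's theorem suggests that one factor should always be a $C^*$-algebra. This is correct apart from one family of exceptions. For $k,l,m\geq 0$, define the {\bf elementary} operator systems
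\begin{align*}
\cl P(k,l,m)&=\left\{\begin{pmatrix} *&*&0\\ *&*&*\\ 0&*&*\end{pmatrix}\right\}\subseteq M_{k+l+m},\\
\cl Q(k,l,m)&=\left\{\begin{pmatrix} *&*\\ *&x\end{pmatrix}\oplus\begin{pmatrix} x&*\\ *&*\end{pmatrix}: x\in M_l\right\}\subseteq M_{k+l}\oplus M_{l+m},
\end{align*}
where the diagonal blocks of $\cl P(k,l,m)$ have sizes $k,l,m$ and the starred blocks are arbitrary. Operator systems are identified up to unital complete order isomorphism. We prove the following classification.

\begin{thm}\label{thm:main}
Let $\cl S$ and $\cl T$ be finite-dimensional operator systems, and let $\cl S\otimes_\tau\cl T$ be any operator system structure between $\cl S\omin\cl T$ and the commuting tensor product $\cl S\oc\cl T$. Then $\cl S\otimes_\tau\cl T$ has the lifting property if and only if one of the following holds.
\begin{enumerate}
\item[(a)] One of $\cl S,\cl T$ is a $C^*$-algebra, and the other has the lifting property.
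\item[(b)] Both $\cl S$ and $\cl T$ are direct sums of elementary operator systems.
\end{enumerate}
\end{thm}

The main difficulty is that nothing is assumed about the shape of $\cl S$ or $\cl T$. We attach an explicit operator system $\cl G_\Gamma$ to each bipartite graph $\Gamma$, and we use the unique extension property to find these systems as approximate retracts of matrices over an arbitrary $\cl S$. This is in the spirit of \cite{ALPP}, where a small configuration is located in every non-simplicial cone. The graphs lead to an index, in terms of which (b) reads $\ind(\cl S),\ind(\cl T)\leq 2$.

Section \ref{sec:retracts} introduces approximate retracts and collects what we need about the unique extension property. Section \ref{sec:graphs} treats the systems $\cl G_\Gamma$ and contains the retraction theorem. Section \ref{sec:index} defines the index, proves Theorem \ref{thm:main}, and draws consequences for $1$-exactness and for products of three factors.

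%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate retracts and maximal embeddings}\label{sec:retracts}

An operator system has the {\bf local lifting property} if every UCP map from it into a quotient $\cl A/\cl I$ of a unital $C^*$-algebra has a UCP lift on each finite-dimensional subsystem. In finite dimensions this is called the {\bf lifting property}. By \cite[Theorem 8.5]{KPTT2}, $\cl S$ has the local lifting property if and only if
\begin{equation}\label{eq:llp}
\cl S\omin B(\cl H)=\cl S\omax B(\cl H)\quad\text{for every }\cl H.
\end{equation}
The tensor products min, c, and max of \cite{KPTT1} are functorial for completely positive (CP) maps and commute with matrix amplification. We write $\cl P=\cl P(1,1,1)$. This is the operator system of a chordal graph, so by \cite[\S 6]{KPTT1},
\begin{equation}\label{eq:chordal}
\cl T\omin\cl P=\cl T\oc\cl P\quad\text{for every operator system }\cl T.
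\end{equation}

The dual $\cl S'$ of a finite-dimensional operator system is an operator system once a faithful positive functional is fixed as its unit. The CP maps $\cl S\to\cl A$ correspond to the positive elements of $\cl S'\omin\cl A$, and $\cl S$ has the lifting property if and only if $\cl S'$ is $1$-exact \cite[Theorem 6.6]{Ka}. A direct sum always contains the unit of each summand. It is therefore not the same as the system generated by the tuple ${\sf T}\boxplus{\sf R}$ of \cite[\S 4]{PP}.

\begin{defn}
Let $\cl E$ and $\cl S$ be operator systems with $\cl E$ finite-dimensional. We call $\cl E$ an {\bf approximate retract} of $\cl S$, and write $\cl E\preceq\cl S$, if there are CP maps
\[ \Phi_k:\cl E\to M_{N_k}(\cl S),\qquad \Psi_k:M_{N_k}(\cl S)\to\cl E \]
with $\Psi_k\Phi_k\to\mathrm{id}_{\cl E}$.
\end{defn}

The maps need not be unital or uniformly bounded, so the relation does not depend on the choice of units. The basic example is a {\bf corner}: if $p$ is a projection with $p\cl Sp\subseteq\cl S$, then $p\cl Sp\preceq\cl S$.

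\begin{prop}\label{prop:basic}
The relation $\preceq$ is transitive and has the following properties.
\begin{enumerate}
\item If $\cl E_1,\cl E_2\preceq\cl S$, then $\cl E_1\oplus\cl E_2\preceq\cl S$.
\item If $\cl E\preceq\cl S$ and $\cl S$ is finite-dimensional, then $\cl E'\preceq\cl S'$.
\item If $\cl E\preceq\cl S$ and $\cl S$ has the local lifting property, then so does $\cl E$.
\item If $\cl E\preceq\cl P$, then $\cl E\omin\cl T=\cl E\oc\cl T$ for every $\cl T$.
\item If $\cl E\preceq\cl S$ and $\cl F\preceq\cl T$, then $\cl E\omin\cl F\preceq\cl S\omin\cl T$. When $\cl F=\cl P$, the right side may be replaced by any $\cl S\otimes_\tau\cl T$ between $\mathrm{min}$ and $\mathrm{c}$.
\end{enumerate}
\end{prop}
\begin{proof}
Transitivity, (1), and (2) follow by composing maps, placing them block diagonally, and taking adjoints, respectively. For (3), equation \eqref{eq:llp} shows that $\Psi_k\Phi_k\otimes\mathrm{id}$ is CP from $\cl E\omin B(\cl H)$ to $\cl E\omax B(\cl H)$, and we let $k\to\infty$, as in the proof of \cite[Theorem 3.3]{PP}. The same argument with \eqref{eq:chordal} gives (4). For (5), take tensor products of the maps. When $\cl F=\cl P$, the outgoing maps are CP into matrices over $\cl S\oc\cl T$ by \eqref{eq:chordal}, while the returning maps are CP on matrices over $\cl S\omin\cl T$.
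\end{proof}

We say that $\cl S\subseteq B(\cl H)$ is {\bf maximally embedded} if the inclusion has the unique extension property, meaning that the identity representation is the only UCP map $C^*(\cl S)\to B(\cl H)$ which fixes $\cl S$. Every UCP map dilates to one with the unique extension property \cite{DM}, and that property passes to subrepresentations and direct sums \cite{Arv2}. Thus maximal embeddings exist, and for any of them $C^*(\cl S)$ is the $C^*$-envelope $C^*_e(\cl S)$ \cite{DM}. If $\cl S$ is maximally embedded, then so is $M_n(\cl S)$, because a UCP map fixing $M_n\otimes I$ is an $M_n$-bimodule map.

The next result is a finite-matrix form of the envelope characterization of maximality in noncommutative Choquet theory \cite{DK}. We include a proof.

\begin{prop}\label{prop:envelope}
Let $\cl S\subseteq B(\cl H)$ be maximally embedded, let $g\in M_d(C^*(\cl S))$ be self-adjoint, let $\eta\in\cl H^d$, and let $\varepsilon>0$. Then there are $N\geq d$, a vector $\hat\eta\in\cl H^N$ whose first $d$ entries form $\eta$, and $y\in M_N(\cl S)$ such that
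\[ y\geq g\oplus 0,\qquad \langle y\hat\eta,\hat\eta\rangle<\langle g\eta,\eta\rangle+\varepsilon. \]
\end{prop}
\begin{proof}
Suppose not. Given a finite-dimensional subspace $\cl K\subseteq\cl H$ containing the entries of $\eta$, extend $\eta$ to some $\hat\eta\in\cl H^N$ whose entries span $\cl K$. The formula
\[ q(x)=\inf\{\langle y\hat\eta,\hat\eta\rangle: y\in M_N(\cl S),\ y\geq x\} \]
defines a sublinear functional on the self-adjoint part of $M_N(C^*(\cl S))$. By the Hahn-Banach theorem there is a linear functional $\lambda\leq q$ with
\[ \lambda(g\oplus0)=q(g\oplus 0)\geq\langle g\eta,\eta\rangle+\varepsilon. \]
Since $\lambda\leq q$, it is positive and agrees with $\langle\,\cdot\,\hat\eta,\hat\eta\rangle$ on $M_N(\cl S)$.

Let $Z:\bb C^N\to\cl H$ have columns $\hat\eta_1,\ldots,\hat\eta_N$. The CP map $x\mapsto(\lambda(E_{k,l}\otimes x))_{k,l}$ sends $s\in\cl S$ to $Z^*sZ$. As $Z$ has range $\cl K$, this map equals $Z^*\psi_{\cl K}(\cdot)Z$ for a UCP map $\psi_{\cl K}:C^*(\cl S)\to B(\cl K)$ extending the compression of $\cl S$ to $\cl K$. Let $\psi$ be a point-weak$^*$ cluster point of the $\psi_{\cl K}$ as $\cl K$ increases. Then $\psi$ is a UCP map fixing $\cl S$, yet $\langle\psi^{(d)}(g)\eta,\eta\rangle\geq\langle g\eta,\eta\rangle+\varepsilon$. This contradicts maximality.
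\end{proof}

Recall from \cite{KW} that $\cl S$ is a {\bf $C^*$-system} if $\cl S^{**}$ is a $C^*$-algebra. In finite dimensions, this just says that $\cl S$ is a $C^*$-algebra. The first part of the next proposition is a form of the description of noncommutative simplices in \cite{KS}.

\begin{prop}\label{prop:states}
In each of the following cases, there is a maximal embedding of $\cl S$ for which the von Neumann algebra $\cl R$ generated by $\cl S$ has $m$ normal states that have orthogonal supports and agree on $\cl S$.
\begin{enumerate}
\item $\cl S$ is not a $C^*$-system, and $m=2$.
\item $\cl S$ is finite-dimensional, $C^*_e(\cl S)$ is not, and $m=3$.
\end{enumerate}
\end{prop}
\begin{proof}
Embed $\cl S$ by the direct sum of maximal dilations of all its matrix states. The normal extension $\cl S^{**}\to\cl R$ is then a unital complete order embedding, so it has weak$^*$-closed range. In case (1) it is not onto, and some nonzero self-adjoint normal functional on $\cl R$ vanishes on $\cl S$. Its positive and negative parts agree on $\cl S$, in particular at $I$, and we normalize them.

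In case (2), $\cl R$ has infinitely many normal states with orthogonal supports. Their restrictions to $\cl S$ lie in a real vector space of dimension $d=\dim\cl S$. By Tverberg's theorem \cite{Tv}, any $2d+3$ points of $\bb R^d$ can be split into three groups whose convex hulls have a common point. The three corresponding convex combinations are the required states.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bipartite graphs and the lifting property}\label{sec:graphs}

By a {\bf graph} $\Gamma$ we mean a finite bipartite graph with an ordered pair $(\mathsf I,\mathsf J)$ of vertex classes. Multiple edges are allowed, but isolated vertices are not. An edge $e$ has endpoints $i(e)\in\mathsf I$ and $j(e)\in\mathsf J$, the set of edges at a vertex $v$ is $\Gamma_v$, and $\Gamma^t$ is the graph with the two classes exchanged. We call $\Gamma$ {\bf short} if every component is a path with one or two edges.

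\begin{defn}
Let $\cl M_\Gamma=\bigoplus_{j\in\mathsf J}M_{\Gamma_j\cup\{j\}}$, with matrix units $E_{\alpha,\beta}$, and put $P_i=\sum_{e\in\Gamma_i}E_{e,e}$. Define
\[ \cl G_\Gamma=\spn\{P_i,\ E_{j,j},\ E_{e,j},\ E_{j,e}: i\in\mathsf I,\ j\in\mathsf J,\ e\in\Gamma_j\}\subseteq\cl M_\Gamma. \]
\end{defn}

Thus an element of $M_n(\cl G_\Gamma)^+$ is a family of $n\times n$ matrices $V_i,W_j,C_e$ with
\begin{equation}\label{eq:cone}
\begin{pmatrix}\diag(V_{i(e)})_{e\in\Gamma_j}&(C_e)_{e\in\Gamma_j}\\ (C_e)_{e\in\Gamma_j}^*&W_j\end{pmatrix}\geq0\quad\text{for all }j\in\mathsf J.
\end{equation}
Let $\Sigma_m$ be the star with $m$ edges and center in $\mathsf I$. Then $\cl G_{\Sigma_2}=\cl Q(1,1,1)$ and $\cl G_{\Sigma_2^t}=\cl P$.

\begin{prop}\label{prop:dual}
As matrix ordered spaces, $\cl G_\Gamma'\cong\cl G_{\Gamma^t}$.
\end{prop}
\begin{proof}
Let $\phi:\cl G_\Gamma\to M_n$ be a self-adjoint linear map, and set $V_i=\phi(P_i)$, $W_j=\phi(E_{j,j})$, and $C_e=\phi(E_{j(e),e})$. We claim that $\phi$ is CP if and only if
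\[ \begin{pmatrix}\diag(W_{j(e)})_{e\in\Gamma_i}&(C_e)_{e\in\Gamma_i}\\ (C_e)_{e\in\Gamma_i}^*&V_i\end{pmatrix}\geq0\quad\text{for all }i\in\mathsf I, \]
which is \eqref{eq:cone} for $\Gamma^t$. This matrix is the image under $\phi$ of a sum, over $e\in\Gamma_i$, of suitably placed positive blocks $\left(\begin{smallmatrix}E_{j,j}&E_{j,e}\\E_{e,j}&E_{e,e}\end{smallmatrix}\right)$ with $j=j(e)$. So the condition is necessary.

For sufficiency, a perturbation lets us assume that each $W_j$ is invertible. The condition then gives $D_e\geq0$ with $V_i=\sum_{e\in\Gamma_i}(C_e^*W_{j(e)}^{-1}C_e+D_e)$. Setting $\phi(E_{e,f})=C_e^*W_j^{-1}C_f+\delta_{e,f}D_e$ for $e,f\in\Gamma_j$ extends $\phi$ to $\cl M_\Gamma$, and the extension has positive Choi matrices.
\end{proof}

In particular, every $\cl G_\Gamma$ has the lifting property, since its dual embeds in a matrix algebra. Tensoring with $\cl P$ usually destroys it.

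\begin{thm}\label{thm:obstruction}
If $\Gamma$ is not short, then $\cl G_\Gamma\omin\cl P$ fails the lifting property.
\end{thm}
\begin{proof}
Index the rows of $\cl P$ by $+,0,-$, so that the entries $(+,-)$ and $(-,+)$ vanish. Let $\cl V$ be the corner of $\cl G_\Gamma\omin\cl P$ on the indices $(e,0)$ and $(j,\sigma)$, $\sigma=\pm$. An element of $M_n(\cl V)^+$ is a family $V_i,W_{j\sigma},C_{e\sigma}\in M_n$ with
\begin{equation}\label{eq:V}
\begin{pmatrix}\diag(V_{i(e)})_{e\in\Gamma_j}&(C_{e\sigma})_{e\in\Gamma_j,\sigma=\pm}\\ (C_{e\sigma})^*_{e\in\Gamma_j,\sigma=\pm}&\diag(W_{j+},W_{j-})\end{pmatrix}\geq0\quad\text{for all }j\in\mathsf J.
\end{equation}
Suppose the theorem is false. Then $\cl V$ has the lifting property, so $\cl V'$ is $1$-exact. We take the sum of the coordinate functionals $V_i$ and $W_{j\sigma}$ as the unit of $\cl V'$.

Let $\cl A$ be the universal $C^*$-algebra generated by orthogonal projections $p_i,q_{j\sigma}$ with sum $I$ and elements $u_{e\sigma}=p_{i(e)}u_{e\sigma}q_{j(e)\sigma}$, subject to the relations
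\begin{equation}\label{eq:relations}
U_jU_j^*=\diag(p_{i(e)})_{e\in\Gamma_j},\qquad U_j^*U_j=\diag(q_{j+},q_{j-})
\end{equation}
for the matrices $U_j=(u_{e\sigma})_{e\in\Gamma_j,\sigma=\pm}$. The generators satisfy \eqref{eq:V}, so they define a UCP map $\theta:\cl V'\to\cl A$.

We first show that $\theta$ is a complete order embedding. A CP map $\cl V'\to M_n$ is a solution of \eqref{eq:V}. Write $C_{e\sigma}=V_{i(e)}^{1/2}K_{e\sigma}W_{j(e)\sigma}^{1/2}$, where each $K_j=(K_{e\sigma})_{e\in\Gamma_j,\sigma=\pm}$ is a contraction. If $H\supseteq\bb C^n$ is separable and infinite-dimensional, then $K_j$ is a compression of a unitary $U_j:H^2\to H^{\Gamma_j}$. These unitaries define a representation $\pi$ of $\cl A$ in which each $p_i$ and each $q_{j\sigma}$ has a copy of $H$ as its range. The given map is $Z^*\pi(\theta(\cdot))Z$, where $Z$ is the column with entries $V_i^{1/2}$ and $W_{j\sigma}^{1/2}$. So every CP map $\cl V'\to M_n$ factors through $\theta$, as needed.

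Next we show that $\cl A\subseteq B(\cl H)$ is exact, by a multiplicative domain argument as in \cite{Pi}. By \cite[Corollary 3.9]{PP}, the identity of the $1$-exact system $\theta(\cl V')$ is a limit of UCP maps factoring through subsystems of matrix algebras. Arveson's extension theorem gives UCP maps $\phi_k:\cl A\to B(\cl H)$ which factor through matrix algebras and converge to the identity on $\theta(\cl V')$. They induce a UCP map
\[ \phi:\cl A\to\ell^\infty(B(\cl H))/c_0(B(\cl H)) \]
which agrees with the diagonal embedding on the generators. The relations $\sum_{e\in\Gamma_j}u_{e\sigma}^*u_{e\sigma}=q_{j\sigma}$ and $\sum_\sigma u_{e\sigma}u_{e\sigma}^*=p_{i(e)}$ force equality in both Schwarz inequalities for each $u_{e\sigma}$. Hence all generators lie in the multiplicative domain of $\phi$, and $\phi_k(x)\to x$ for every $x\in\cl A$. Thus $\cl A$ is exact.

Exactness passes to quotients and subalgebras, and $C^*(\bb F_2)$ is not exact (see \cite{BO}). To reach a contradiction, represent $C^*(\bb Z_2*\bb Z_2*\bb Z_2)$ and $C^*(\bb Z_2*\bb Z_3)$ faithfully on a Hilbert space $H$. Both contain $C^*(\bb F_2)$. As unital algebras, the first is generated by projections $z_1,z_2,z_3$, and the second by a projection $z$ and a self-adjoint $t$ with three-point spectrum in $(0,1/3)$.

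Any projections $Q_j\in M_{\Gamma_j}(B(H))$ determine a representation $\pi$ of $\cl A$: each $p_i$ has a copy of $H$ as its range, $q_{j+}$ and $q_{j-}$ have copies of the range and kernel of $Q_j$, and $U_j$ is the obvious unitary. Then $\pi(u_{e+}u_{f+}^*)$ is the entry $(Q_j)_{e,f}$, acting from the copy $i(f)$ of $H$ to the copy $i(e)$. Since $\Gamma$ is not short, one of four cases occurs. In each, unspecified entries are zero.
\begin{itemize}
\item Some $i\in\mathsf I$ has edges $e_1,e_2,e_3$ to three distinct vertices. Take $(Q_{j(e_k)})_{e_k,e_k}=z_k$.
\item Some $j\in\mathsf J$ has three edges, the first ending at $i$. On these edges take $Q_j=xx^*$, where $x$ is the column $(\sqrt t,\ z/\sqrt3,\ \sqrt{I-t-z/3})$. Then $(Q_j)_{1,1}=t$ and $(Q_j)_{1,2}(Q_j)_{2,1}=\sqrt t\,z\sqrt t/3$.
\item Two edges join $i$ to $j$. On them take $Q_j=xx^*$ with $x=(\sqrt t,\ (I-2z)\sqrt{I-t})$. Then $(Q_j)_{1,1}=t$ and $(Q_j)_{2,1}=(I-2z)\sqrt{t(I-t)}$.
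\item There is a path through distinct vertices $j',i,j,i'$. Give $Q_{j'}$ the diagonal entry $z$ at the edge to $i$. On the edges from $j$ to $i$ and $i'$, take $Q_j=xx^*$ with $x=(\sqrt t,\ \sqrt{I-t})$.
\end{itemize}
The algebra $\pi(p_i\cl Ap_i)$ contains $z_1,z_2,z_3$ in the first case, and it contains $z$ and $t$ in the others. It is therefore not exact, a contradiction.
\end{proof}

For short graphs, the same construction involves only two projections at a time. This accounts for the exceptions in Theorem \ref{thm:main}. The next result also follows from \cite{DR}, but a direct proof is brief.

\begin{prop}\label{prop:PP}
The system $\cl P\omin\cl P$ has the lifting property.
\end{prop}
\begin{proof}
Write a positive element of $M_n(\cl P\omin\cl P)$ as $x=(v_\alpha^*v_\beta)$, where $\alpha,\beta\in\{+,0,-\}^2$ and the $v_\alpha$ map $\bb C^n$ into a finite-dimensional Hilbert space $\cl L$. For $r=1,2$, let $p_r$ project onto the span of the ranges of the $v_\alpha$ with $\alpha_r=+$. The zero pattern of $x$ says that $p_rv_\beta=0$ whenever $\beta_r=-$.

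By Jordan's lemma on two projections, $I_{\cl L}$ is a sum of projections $q$ of rank at most $2$ which commute with $p_1$ and $p_2$. Each $(v_\alpha^*qv_\beta)$ has the required zero pattern, and these matrices add up to $x$. The nine maps $qv_\alpha$ have a common kernel of codimension at most $18$. Hence $x$ is a sum of elements $Z^*yZ$ with $Z$ scalar and $y\in M_{18}(\cl P\omin\cl P)^+$. In other words, $\cl P\omin\cl P=\mathrm{OMAX}_{18}(\cl P\omin\cl P)$, which has the lifting property by \cite[Lemma 9.10]{Ka}.
\end{proof}

We now give a way to find $\cl G_\Gamma$ inside an arbitrary operator system. Let
\[ \cl N_\Gamma=\spn\{P_i:i\in\mathsf I\}\ \subseteq\ \cl B_\Gamma=\bigoplus_{j\in\mathsf J}M_{\Gamma_j}\ \subseteq\ \cl M_\Gamma. \]
An element of $\cl M_\Gamma$ belongs to $\cl G_\Gamma$ exactly when its compression to $\cl B_\Gamma$ belongs to $\cl N_\Gamma$.

\begin{thm}\label{thm:retraction}
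Let $\cl Y\subseteq B(\cl H)$ be maximally embedded, and let $\Gamma$ be a graph. Let $a_i\in\cl Y^+$ for $i\in\mathsf I$, put $a=\sum_i a_i$, and choose a vector $\xi_e\in\cl H$ for each edge. Define a CP map $F:C^*(\cl Y)\to\cl B_\Gamma$ by
\[ F(x)=\sum_{j\in\mathsf J}\sum_{e,f\in\Gamma_j}\langle x\xi_f,\xi_e\rangle E_{e,f}. \]
Assume the following.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a CP map $G:\cl B_\Gamma\to C^*(\cl Y)$ with $G(P_i)=a_i$ for all $i$ and $\|FG-\mathrm{id}\|<\varepsilon$.
\item Either $F(\cl Y)\subseteq\cl N_\Gamma$, or $\cl Y$ is finite-dimensional and $F(y)\in\cl N_\Gamma$ for all $y\in\cl Y$ with $0\leq y\leq a$.
\end{enumerate}
Then $\cl G_\Gamma\preceq\cl Y$.
\end{thm}
\begin{proof}
By (1), $F(a_i)=P_i$. Fix $\varepsilon>0$. We first find a CP map $D:\cl Y\to\cl B_\Gamma$ with
\begin{equation}\label{eq:D}
(F+D)(\cl Y)\subseteq\cl N_\Gamma,\qquad\|D(a)\|<\varepsilon.
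\end{equation}
In the first case of (2), take $D=0$. In the second, consider the infimum of $\sum_i\phi_i(a)$ over all self-adjoint functionals $\phi_i$ on $\cl Y$ such that $D=\sum_i\phi_i(\cdot)P_i-F$ is CP. This finite-dimensional conic program is strictly feasible, since each $\phi_i$ may be a large multiple of a faithful state. By duality, its value is the supremum of
\begin{equation}\label{eq:dualprogram}
\sum_{j\in\mathsf J}\sum_{e,f\in\Gamma_j}F(g_{e,f})_{e,f}
\end{equation}
over all families $(g_{e,f})_{e,f\in\Gamma_j}\in M_{\Gamma_j}(\cl Y)^+$ satisfying $\sum_{e\in\Gamma_i}g_{e,e}=a$ for each $i$. For such a family and $|\lambda|=1$,
\[ 0\leq g_{e,e}\leq a,\qquad 0\leq g_{e,e}+g_{f,f}+\lambda g_{e,f}+\bar\lambda g_{f,e}\leq4a. \]
Thus every $F(g_{e,f})$ lies in $\cl N_\Gamma$. The terms of \eqref{eq:dualprogram} with $e\neq f$ therefore vanish. The terms with $e=f\in\Gamma_i$ add up to the coefficient of $P_i$ in $F(a)$, which is $1$. So the value of the program is $|\mathsf I|$. Since $D(a)=\sum_i(\phi_i(a)-1)P_i$ is positive, a nearly optimal choice gives \eqref{eq:D}.

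Now take $G$ as in (1), and let $\delta>0$. For $j\in\mathsf J$, put $d_j=|\Gamma_j|$ and
\[ b_j=(G(E_{e,f}))_{e,f\in\Gamma_j}+\delta I,\qquad (\eta_e)_{e\in\Gamma_j}=\eta^j=\frac1{d_j}\,b_j\,(\xi_e)_{e\in\Gamma_j}. \]
The matrix $b_j$ is positive and invertible. Proposition \ref{prop:envelope} gives a finite set $\Omega_j\supseteq\Gamma_j$, a vector $\hat\eta^j\in\cl H^{\Omega_j}$ extending $\eta^j$, and $y_j\in M_{\Omega_j}(\cl Y)$ with
\begin{equation}\label{eq:y}
y_j\geq b_j^{-1}\oplus0,\qquad 0\leq\langle y_j\hat\eta^j,\hat\eta^j\rangle-\langle b_j^{-1}\eta^j,\eta^j\rangle<\varepsilon.
\end{equation}
Let $\Omega$ be the disjoint union of $\{0\}$ and the $\Omega_j$, and write $\mathsf E_{\alpha,\beta}$ for the matrix units of $M_\Omega$. Define a self-adjoint linear map $\Phi:\cl M_\Gamma\to M_\Omega(C^*(\cl Y))$ by
\[ \Phi(E_{e,f})=\mathsf E_{0,0}\otimes(b_j)_{e,f},\qquad\Phi(E_{e,j})=\mathsf E_{0,e}\otimes I,\qquad\Phi(E_{j,j})=y_j\qquad(e,f\in\Gamma_j). \]
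Apart from zero rows and columns, its Choi matrix on the $j$th summand is $\left(\begin{smallmatrix}b_j&R\\R^*&y_j\end{smallmatrix}\right)$, where $R=(I\ \ 0)$. This is positive by \eqref{eq:y}, so $\Phi$ is CP. Moreover, $\Phi(P_i)=\mathsf E_{0,0}\otimes(a_i+\delta|\Gamma_i|I)$, so $\Phi$ maps $\cl G_\Gamma$ into $M_\Omega(\cl Y)$.

To return, let $Z_j:\bb C^{\Gamma_j\cup\{j\}}\to\cl H^\Omega$ send the basis vector $e$ to $\xi_e$ in position $0$, and the basis vector $j$ to $\hat\eta^j$ in the positions $\Omega_j$. Set
\[ \Psi(y)=\Big(\bigoplus_{j\in\mathsf J}Z_j^*yZ_j\Big)+D(y_{0,0}),\qquad y\in M_\Omega(\cl Y). \]
This map is CP. The compression of $\Psi(y)$ to $\cl B_\Gamma$ is $(F+D)(y_{0,0})$, so $\Psi$ takes values in $\cl G_\Gamma$. From the definitions,
\begin{align*}
\Psi\Phi(P_i)&=P_i+D(a_i)+\delta|\Gamma_i|(F+D)(I),\\
\Psi\Phi(E_{e,j})&=\sum_{f\in\Gamma_j}\langle\eta_e,\xi_f\rangle E_{f,j},\\
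\Psi\Phi(E_{j,j})&=\langle y_j\hat\eta^j,\hat\eta^j\rangle E_{j,j}.
\end{align*}
As $\delta\to0$ with $D$ and $G$ fixed,
\[ \langle\eta_e,\xi_f\rangle\to\frac1{d_j}\sum_{h\in\Gamma_j}FG(E_{e,h})_{f,h},\qquad\langle b_j^{-1}\eta^j,\eta^j\rangle\to\frac1{d_j^2}\sum_{e,h\in\Gamma_j}FG(E_{e,h})_{e,h}. \]
These limits are within $\varepsilon$ of $\delta_{e,f}$ and $1$, respectively. By \eqref{eq:D} and \eqref{eq:y}, for small $\delta$ the map $\Psi\Phi$ is within $C\varepsilon$ of the identity of $\cl G_\Gamma$, where $C$ depends only on $\Gamma$.
\end{proof}

\begin{cor}\label{cor:stars}
Let $\cl S$ be an operator system.
\begin{enumerate}
\item If $\cl S$ is not a $C^*$-system, then $\cl P'\preceq\cl S$ and $\cl P\preceq\cl S$. In particular, $\cl P'\preceq\cl P\preceq\cl P'$.
\item If $\cl S$ is finite-dimensional and $C^*_e(\cl S)$ is not, then $\cl G_{\Sigma_3}\preceq\cl S$.
\end{enumerate}
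\end{cor}
\begin{proof}
Take the states $\omega_1,\ldots,\omega_m$ of Proposition \ref{prop:states}, with supports $r_1,\ldots,r_m$. After passing to an infinite multiple of the embedding, they are vector states. Apply Theorem \ref{thm:retraction} with $\Gamma=\Sigma_m$, $a=I$, and $F=(\omega_1,\ldots,\omega_m)$. Here $\cl B_\Gamma=\bb C^m$ and $\cl N_\Gamma$ consists of the scalars, so $F(\cl S)\subseteq\cl N_\Gamma$.

To construct $G$, use Kaplansky's theorem to approximate $\sum_k k\,r_k$ strongly by a bounded net of self-adjoint elements $x_\nu\in C^*(\cl S)$. Let $f_1,\ldots,f_m$ be a continuous partition of unity on $\bb R$ with $f_k(k)=1$. The UCP maps $G_\nu(E_{k,k})=f_k(x_\nu)$ satisfy $FG_\nu\to\mathrm{id}$. Hence $\cl G_{\Sigma_m}\preceq\cl S$.

This proves (2) and the first claim of (1), since $\cl G_{\Sigma_2}\cong\cl P'$. The system $\cl P$ is not a $C^*$-algebra, because $C^*_e(\cl P)=M_3$. Therefore $\cl P'\preceq\cl P$, and duality gives $\cl P\preceq\cl P'\preceq\cl S$.
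\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Index and tensor products}\label{sec:index}

Let $\cl S$ be finite-dimensional, with a basis $(s_k)$ and dual basis $(s_k')$. Suppose that $C^*_e(\cl S)$ and $C^*_e(\cl S')$ are both finite-dimensional, and list their inequivalent irreducible representations as $(X_i)_{i\in\mathsf I}$ and $(A_j)_{j\in\mathsf J}$, respectively. The matrices
\[ L_{i,j}=\sum_kX_i(s_k)\otimes A_j(s_k') \]
are positive, because $\sum_k s_k\otimes s_k'$ corresponds to the identity map of $\cl S$.

\begin{defn}
In this situation, the {\bf incidence graph} $\Gamma(\cl S)$ has $\rank L_{i,j}$ edges between $i$ and $j$, and the {\bf index} of $\cl S$ is
\[ \ind(\cl S)=\big\|(\rank L_{i,j})_{i,j}\big\|^2. \]
If either $C^*$-envelope is infinite-dimensional, we set $\ind(\cl S)=\infty$.
\end{defn}

There are no isolated vertices, since $\bigoplus X_i$ and $\bigoplus A_j$ are injective. The formula imitates the Jones index of an inclusion of multi-matrix algebras \cite{GHJ}. The use of ranks should also be compared with the sparsity order of a graph \cite{AHMR}.

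The index is $1$ when all components of $\Gamma(\cl S)$ are single edges, and it is $2$ for the other short graphs. A graph which is not short contains a three-edge path, a three-edge star, or a double edge. These have squared norms $(3+\sqrt5)/2$, $3$, and $4$. Thus $\ind(\cl S)\leq2$ exactly when $\Gamma(\cl S)$ is defined and short.

\begin{prop}\label{prop:incidence}
If $\ind(\cl S)<\infty$, then $\cl G_{\Gamma(\cl S)}\preceq\cl S'$.
\end{prop}
\begin{proof}
Let $X=\bigoplus X_i$ act on $\bb C^n$, and embed $\cl S'$ by $A=\bigoplus A_j$. Both $X$ and $A$ are subrepresentations of maximal embeddings, so they are maximal embeddings. Put $\cl Y=M_n(\cl S')$. Let $a_i\in\cl Y^+$ correspond to the CP map $X_i|_{\cl S}$, placed in the $i$th diagonal block of $M_n$. Then $a=\sum a_i$ corresponds to $X|_{\cl S}$.

The component of $a_i$ in the $j$th summand of $C^*(\cl Y)$ is $L_{i,j}$. Diagonalize it as $L_{i,j}=\sum_e\zeta_e\zeta_e^*$, where $e$ runs over the edges from $i$ to $j$ and the $\zeta_e$ are nonzero and orthogonal. Vectors belonging to different pairs $(i,j)$ are orthogonal as well. Set $\xi_e=\zeta_e/\|\zeta_e\|^2$, and let $G(E_{e,f})=\zeta_e\zeta_f^*$ whenever $j(e)=j(f)$. Then $G$ is CP, $G(P_i)=a_i$, and $FG=\mathrm{id}$.

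Suppose $y\in\cl Y$ and $0\leq y\leq a$. Extend the CP maps $y$ and $a-y$ to $C^*_e(\cl S)$. Their sum extends $X|_{\cl S}$, so it equals $X$. By Arveson's Radon-Nikodym theorem \cite{Arv1}, $y=cX(\cdot)$ for some $c$ in the commutant of $X$. The $X_i$ are inequivalent and irreducible, so $y\in\spn\{a_i\}$ and $F(y)\in\cl N_{\Gamma(\cl S)}$. Theorem \ref{thm:retraction} now applies.
\end{proof}

\begin{thm}\label{thm:indextwo}
For a finite-dimensional operator system $\cl S$, the following are equivalent.
\begin{enumerate}
\item $\cl S$ is a direct sum of elementary operator systems.
\item $\cl S\preceq\cl P$.
\item $\cl S\omin\cl P$ has the lifting property.
\item Every graph $\Gamma$ with $\cl G_\Gamma\preceq\cl S$ is short.
\item $\ind(\cl S)\leq2$.
\end{enumerate}
Moreover, $\ind(\cl S)=1$ if and only if $\cl S$ is a $C^*$-algebra.
\end{thm}
\begin{proof}
{\color{blue}$(1)\implies(2)$}. The systems $\cl P(k,l,m)$ and $\cl Q(k,l,m)$ are corners of matrices over $\cl P$ and $\cl Q(1,1,1)\cong\cl P'$, respectively. Apply Corollary \ref{cor:stars} and Proposition \ref{prop:basic}(1).

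{\color{blue}$(2)\implies(3)$}. We have $\cl S\omin\cl P\preceq\cl P\omin\cl P$, so Proposition \ref{prop:PP} applies.

{\color{blue}$(3)\implies(4)$}. We have $\cl G_\Gamma\omin\cl P\preceq\cl S\omin\cl P$, so Theorem \ref{thm:obstruction} applies.

{\color{blue}$(4)\implies(5)$}. By Propositions \ref{prop:basic}(2) and \ref{prop:dual}, condition (4) also holds for $\cl S'$. Since $\Sigma_3$ is not short, Corollary \ref{cor:stars} shows that both $C^*$-envelopes are finite-dimensional. Proposition \ref{prop:incidence} then shows that $\Gamma(\cl S)$ is short.

{\color{blue}$(5)\implies(1)$}. With $X$ and $A$ as above, identify each $C^*$-envelope with its image and define
\[ \Theta:C^*_e(\cl S')\to C^*_e(\cl S),\qquad\Theta(b)=\sum_k\operatorname{Tr}\big(A(s_k')\,b^t\big)\,X(s_k). \]
The $A(s_k')$ are linearly independent, so the range of $\Theta$ is $X(\cl S)\cong\cl S$. The component of $\Theta$ from summand $j$ to summand $i$ has Choi matrix $L_{i,j}$. It is zero when $i$ and $j$ are not adjacent, and otherwise it has the form $b\mapsto V^*bV$. Hence the range is a direct sum over the components of $\Gamma(\cl S)$, each summand contains its own unit, and we may assume that the graph is connected.

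If the graph is a single edge, the range is $\{V^*bV\}$. It contains $I$, so $V$ is injective and the range is a full matrix algebra.

If $|\mathsf I|=1$ and $|\mathsf J|=2$, the range is $p_1M_np_1+p_2M_np_2$ for two projections $p_1,p_2$. Each element $x$ satisfies $(I-p_2)x(I-p_1)=0$. Taking $x=I$ shows that $I-p_1$ and $I-p_2$ are orthogonal, so the range is some $\cl P(k,l,m)$.

If $|\mathsf I|=2$ and $|\mathsf J|=1$, the range is $\{V_1^*bV_1\oplus V_2^*bV_2\}$, and $V_1,V_2$ are injective. Sesquilinear forms on the ranges of $V_1$ and $V_2$ have a common extension exactly when they agree on the intersection. So the range consists of the $x_1\oplus x_2$ such that
\[ \langle x_1\alpha_1,\beta_1\rangle=\langle x_2\alpha_2,\beta_2\rangle\quad\text{whenever }V_1\alpha_1=V_2\alpha_2\text{ and }V_1\beta_1=V_2\beta_2. \]
It contains $I\oplus I$, so the correspondence $\alpha_1\mapsto\alpha_2$ is isometric. The range is therefore some $\cl Q(k,l,m)$.

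The single edge case shows that index $1$ implies that $\cl S$ is a $C^*$-algebra. Conversely, if $\cl S=\bigoplus M_{n_i}$, then $\cl S'\cong\bigoplus M_{n_i}$ for any choice of unit. Each $L_{i,i}$ is congruent to the rank one Choi matrix of an identity map, and the other $L_{i,j}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose (a) or (b) holds. A finite-dimensional $C^*$-algebra is a direct sum of elementary systems, so in either case one factor is an approximate retract of $\cl P$. By Proposition \ref{prop:basic}(4), $\tau=\mathrm{min}$. In case (a), the tensor product is a direct sum of matrix amplifications of the factor with the lifting property. In case (b), it is an approximate retract of $\cl P\omin\cl P$. It has the lifting property by Propositions \ref{prop:basic} and \ref{prop:PP}.

Conversely, suppose $\cl S\otimes_\tau\cl T$ has the lifting property. Both factors are retracts of it, so both have the lifting property. If either is a $C^*$-algebra, (a) holds. Otherwise $\cl P\preceq\cl T$ by Corollary \ref{cor:stars}, and Proposition \ref{prop:basic}(5) gives $\cl S\omin\cl P\preceq\cl S\otimes_\tau\cl T$. By Theorem \ref{thm:indextwo}, $\cl S$ is a direct sum of elementary systems. The same holds for $\cl T$ by symmetry.
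\end{proof}

An operator system is {\bf $C^*$-nuclear} if its minimal and maximal tensor products with every $C^*$-algebra agree. The classification can now be stated numerically, and in terms of matrix ranges.

\begin{cor}\label{cor:equiv}
Let $\cl S$ and $\cl T$ be finite-dimensional operator systems, neither of which is a $C^*$-algebra, and write $\cl S\omin\cl T=\cl S_{\sf R}$. The following are equivalent.
\begin{enumerate}
\item $\cl S\omin\cl T$ has the lifting property.
\item The maximal matrix convex sets over $\cW_k({\sf R})$ converge to $\cW({\sf R})$ in the Hausdorff distance.
\item $\ind(\cl S)\ind(\cl T)\leq4$.
\item $\cl S\omax\cl T$ is $1$-exact.
\item $\cl S\omin\cl T$ is $C^*$-nuclear.
\end{enumerate}
\end{cor}
\begin{proof}
The equivalence of (1) and (2) is \cite[Theorem 3.3]{PP}. Both indices are at least $2$, so (1) and (3) are equivalent by Theorems \ref{thm:main} and \ref{thm:indextwo}. Since $(\cl S\omax\cl T)'=\cl S'\omin\cl T'$ by \cite{FP}, condition (4) says that $\cl S'\omin\cl T'$ has the lifting property. Neither dual is a C*-algebra, so this means $\cl S',\cl T'\preceq\cl P$. As $\cl P'\preceq\cl P\preceq\cl P'$, that is equivalent to $\cl S,\cl T\preceq\cl P$, and hence to (1).

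Condition (5) implies (1) by \eqref{eq:llp}. For the converse, the graph of $\cl P\omin\cl P$ is obtained from a $4$-cycle by a join with one vertex and four clique sums with complete graphs. Its operator system is $C^*$-nuclear by \cite[Theorems B and C]{DR}. This property passes to approximate retracts by the proof of Proposition \ref{prop:basic}(3).
\end{proof}

If one factor is a finite-dimensional $C^*$-algebra, then $\cl S\omax\cl T$ is $1$-exact exactly when the other factor is. So Corollary \ref{cor:equiv} also completes the list of $1$-exact maximal tensor products in finite dimensions.

\begin{exam}
An elementary system which is not a $C^*$-algebra has dimension at least $7$. Hence, for any two operators $T_1,T_2$ such that neither $\cl S_{T_1}$ nor $\cl S_{T_2}$ is a $C^*$-algebra, the tuple
\[ (T_1\otimes I,\ I\otimes T_2,\ T_1\otimes T_2,\ T_1\otimes T_2^*) \]
generates an operator system without the lifting property.
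\end{exam}

\begin{exam}
The trigonometric polynomials of degree at most $n$, for $n\geq1$, have $C^*$-envelope $C(\bb T)$. Their dual is the system of Toeplitz matrices of size $n+1$ \cite{Fa}, so both have infinite index. If the minimal tensor product of either one with a finite-dimensional $\cl T$ has the lifting property, then $\cl T$ is a $C^*$-algebra.
\end{exam}

With a third factor the exceptions disappear, and no restriction on dimension is needed.

\begin{cor}\label{cor:three}
If none of the operator systems $\cl S_1,\cl S_2,\cl S_3$ is a $C^*$-system, then $\cl S_1\omin\cl S_2\omin\cl S_3$ fails the local lifting property. In particular, a finite-dimensional operator system is a $C^*$-algebra if and only if its minimal tensor cube has the lifting property.
\end{cor}
\begin{proof}
The corner of $\cl P\omin\cl P$ on the five indices $(0,0)$ and $(\pm,\pm)$ is $\cl G_{\Sigma_4^t}$. By Corollary \ref{cor:stars},
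\[ \cl G_{\Sigma_4^t}\omin\cl P\ \preceq\ \cl P\omin\cl P\omin\cl P\ \preceq\ \cl S_1\omin\cl S_2\omin\cl S_3, \]
and Theorem \ref{thm:obstruction} applies.
\end{proof}

Two questions are not settled here. We have not classified pairs of infinite-dimensional operator systems, where an answer would have to contain both Theorem \ref{thm:main} and \cite[Theorem D]{Ro2}. Also, exact $C^*$-algebras with the local lifting property are nuclear \cite[Theorem B]{Ro2}, which suggests that a $1$-exact finite-dimensional operator system with the lifting property might always be $C^*$-nuclear. Corollary \ref{cor:equiv} proves this only for the tensor products considered there.

\end{document}
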